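# The geodesic Gaussian kernel: rigidity at a single bandwidth and the threshold for finite samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $e^{-\lambda d^2}$ is positive definite on a length space for one value of $\lambda>0$, then the space embeds isometrically in a Hilbert space. So on a complete Riemannian manifold other than $\mathbb R^n$, the geodesic Gaussian kernel is never positive definite. We then determine when finite samples detect this failure. For $N$ random points on a curved or compact real-analytic $n$-manifold, the Gram matrix changes from indefinite to positive definite at $\lambda\asymp N^{1/n}$.

## 1. Introduction

On a metric space $(X,d)$ let $k_\lambda(x,y)=e^{-\lambda d(x,y)^2}$. A real symmetric kernel is *PD* if all its Gram matrices are positive semidefinite. A matrix is *positive definite* if all its eigenvalues are strictly positive.

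### Previous results

Schoenberg [1] proved that $k_\lambda$ is PD for **all** $\lambda>0$ if and only if $X$ embeds isometrically in a Hilbert space. Feragen, Lauze and Hauberg [2] and Jayasumana et al. [3] deduced that $\mathbb R^n$ is the only complete Riemannian manifold with this property. These arguments let $\lambda\to0$ and say nothing about a fixed $\lambda$. The distinction matters: Sra [4] found natural metrics for which some values of $\lambda$ are admissible and others are not.

Whether a non-Euclidean manifold can have any admissible $\lambda$ is stated as an open problem in [7]. The answer was known to be negative for:

- spaces containing an isometric circle (Da Costa, Mostajeran and Ortega [5], who note that the circle itself is covered by work of Wood and Gneiting);
- closed manifolds that are not simply connected (Li [6]);
- compact symmetric spaces, and symmetric spaces containing hyperbolic 3-space (Da Costa, Mostajeran, Ortega and Said [7]).

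For the hyperbolic plane, [7] gives numerical evidence on a range of $\lambda$.

There is also a finite-sample problem. Feragen and Hauberg [8] asked for the probability that the Gram matrix of a random sample is positive definite. Li [6] conjectured that positivity holds at coarse scales and, on compact manifolds, is lost at fine scales, and he asked for a quantitative statement. For points at mutual distances at least $q$, diagonal dominance gives positivity when $\lambda\ge C/q^2$.

### New results

**Theorem A.** *Let $X$ be a length space. If $k_\lambda$ is PD for one $\lambda>0$, then the completion of $X$ is isometric to a closed convex subset of a Hilbert space. In particular $k_\lambda$ is then PD for every $\lambda>0$.*

No smoothness, local compactness or curvature bound is assumed.

**Corollary.** *On a complete connected Riemannian manifold not isometric to $\mathbb R^n$, the kernel $k_\lambda$ is not PD for any $\lambda>0$. On any Riemannian manifold, it is not PD on any open set containing a point of nonzero curvature.*

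Indeed, a convex set in which all geodesics extend indefinitely is an affine subspace. For the second statement, apply Theorem A to a small convex ball. Theorem A also excludes every geodesic space with non-unique or branching geodesics, such as the 2-Wasserstein space over $\mathbb R^n$ for $n\ge2$.

For the quantitative results we assume:

> **(H)** $M$ is a complete connected real-analytic Riemannian manifold of dimension $n\ge 1$, and $S\subset M$ is compact. Either $M$ is not flat and $S$ has nonempty interior, or $S=M$.

This covers spheres, tori, Grassmann and Stiefel manifolds, and closed balls in hyperbolic spaces or in spaces of positive definite matrices of order at least 2 with the affine-invariant metric. For $U\subset M$ put
$$\delta_U(\lambda)=\inf\Big\{\sup_{U\times U}|k_\lambda-K| : K\text{ is PD on }U\Big\}.$$
Below, $c,C>0$ depend only on $M$, $S$ and the sampling density.

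**Theorem B.** *Under (H), $e^{-C\lambda}\le\delta_S(\lambda)\le e^{-c\lambda}$ for all large $\lambda$.*

**Theorem C.** *Assume (H). Let $G_\lambda$ be the Gram matrix of $k_\lambda$ on a finite set $Z\subset S$.*

1. *If $Z$ is $q$-separated, $0<q\le1$, then $G_\lambda$ is positive definite for all $\lambda\ge C/q$.*
2. *If every point of $S$ is within distance $h\le c$ of $Z$, then $G_\lambda$ has a negative eigenvalue for all $0<\lambda\le c/h$.*
3. *Let $Z$ consist of $N$ independent points drawn from a density on $S$ that is bounded above and below by positive constants. For large $N$:*
   - *with probability at least $1-e^{-cN}$, $G_\lambda$ has a negative eigenvalue for all $0<\lambda\le cN^{1/n}$;*
   - *with probability at least $1-C/N$, $G_\lambda$ is positive definite for all $\lambda\ge CN^{1/n}$.*

Theorem A settles the fixed-bandwidth problem completely. For analytic metrics, Theorem C answers Li's question and gives the order of the threshold in the Gaussian case of the Feragen–Hauberg question, with no logarithmic loss. We do not determine the constants, and we make no quantitative claim for non-analytic metrics.

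### Method

Guella [9] proves universality of the Gaussian kernel on Hilbert spaces by writing it as $e^{-|x|^2/2}e^{\langle x,y\rangle}e^{-|y|^2/2}$, expanding in powers, and propagating identities through power series. (The expansion itself goes back to Bargmann.) We use this idea in the converse direction, along each geodesic of an unknown space. It makes the feature map entire. The first variation formula then makes $d^2$ meromorphic, and a residue computation forces $d^2$ to be quadratic.

The expansion in powers of $\langle x,y\rangle$ also gives the upper bound in Theorem B. For Theorem C we borrow two devices from scattered data approximation: norming sets (Jetter, Stöckler and Ward) and band-limited interpolation (Ingham; Narcowich and Ward).

Throughout, a *geodesic* is an isometric embedding of an interval $[0,\ell]$ with $\ell>0$. The inner product of a real Hilbert space is extended **bilinearly** to its complexification, while $\|\cdot\|$ is the Hermitian norm. Thus $|\langle a,b\rangle|\le\|a\|\|b\|$. We use the Schur product theorem freely.

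## 2. Proof of Theorem A

Rescale so that $\lambda=1/2$, and assume first that $X$ is geodesic. Choose a map $\Phi$ from $X$ to a real Hilbert space $H$ with $\langle\Phi(x),\Phi(y)\rangle=e^{-d(x,y)^2/2}$. Then
$$\|\Phi(x)-\Phi(y)\|\le d(x,y),\quad\text{and the ratio of the two sides tends to }1\text{ as }d(x,y)\to0.\tag{1}$$

**Step 1. Geodesics extend to entire curves.** Let $\gamma:[0,\ell]\to X$ be a geodesic. The sequences $e^{-t^2/2}(t^j/\sqrt{j!})_{j\ge0}$, $t\in[0,\ell]$, have the same inner products as the vectors $\Phi(\gamma(t))$. Their span is dense in the space of square-summable sequences, because a power series vanishing on an interval is zero. Hence there are orthonormal vectors $e_j\in H$ such that $\Phi\circ\gamma$ is the restriction of
$$F_\gamma(z)=e^{-z^2/2}\sum_{j\ge0}\frac{z^j}{\sqrt{j!}}\,e_j,\qquad \|F_\gamma(z)\|=e^{(\operatorname{Im}z)^2}.\tag{2}$$
Differentiating $\langle F_\gamma(s),F_\gamma(t)\rangle=e^{-(s-t)^2/2}$ gives, on the real axis,
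$$\langle F_\gamma,F_\gamma'\rangle=0,\quad\|F_\gamma'\|=1,\quad\langle F_\gamma,F_\gamma''\rangle=-1,\quad\|F_\gamma''\|=\sqrt3.\tag{3}$$
We call $F_\gamma'(0)$ the *direction* of $\gamma$.

**Step 2. Convexity at small scales.** Put $D(t)=d(x,\gamma(t))^2$ and $f=e^{-D/2}=\langle\Phi(x),F_\gamma\rangle$. In particular $D$ is smooth. Suppose $\gamma$ stays within distance $1/4$ of $x$. By (1) and (3), $f''\le-1+\sqrt3/4<-1/2$, so $D''\ge-2f''/f\ge1$. If $\gamma$ has endpoints $a,b$ and midpoint $y$, it follows that
$$d(x,y)^2\le\tfrac12d(x,a)^2+\tfrac12d(x,b)^2-\tfrac18d(a,b)^2.\tag{4}$$

**Step 3. First variation.** Let $\gamma,\sigma$ be geodesics starting at $p$, with directions $u,w$. We claim that for all $t$ in the domain of $\gamma$,
$$\langle\Phi(\gamma(t)),w\rangle=te^{-t^2/2}\langle u,w\rangle.\tag{5}$$
Both sides are analytic in $t$, so it suffices to treat $t=r\in(0,1/20)$. Put $x=\gamma(r)$ and $h(s)=d(x,\sigma(s))$, which is smooth for small $s\ge0$. The left side of (5) is the derivative of $e^{-h^2/2}$ at $0$. So we must show that $h'(0)=-\langle u,w\rangle$.

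For fixed $a>0$, the triangle inequality and (1) give
$$h(s)\le r-as+d(\gamma(as),\sigma(s))=r+s\big(\|au-w\|-a\big)+o(s).$$
Letting $s\to0$ and then $a\to\infty$ yields $h'(0)\le-\langle u,w\rangle$.

For the reverse inequality, let $\gamma_s$ be a geodesic from $\sigma(s)$ to $x$, with direction $u_s$. Apply the inequality just proved at $\sigma(s)$, to $\gamma_s$ and the reversal of $\sigma|_{[0,s]}$. This gives $h'(s)\ge-\langle u_s,F_\sigma'(s)\rangle$. It remains to show that $u_s\to u$ as $s\to0$.

Fix $t\in(0,r)$. The distances from $\gamma_s(t)$ to $p$ and $x$ tend to $t$ and $r-t$. For small $s$, a geodesic from $\gamma(t)$ to $\gamma_s(t)$ stays within $4r<1/4$ of both $p$ and $x$. Apply (4) to its midpoint from each of these two points. With $\varepsilon=\frac18\limsup_{s\to0}d(\gamma(t),\gamma_s(t))^2$, the triangle inequality gives
$$r\le\sqrt{t^2-\varepsilon}+\sqrt{(r-t)^2-\varepsilon}.$$
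So $\varepsilon=0$, that is, $\gamma_s(t)\to\gamma(t)$. Taylor's formula and (3) now give $\limsup_{s\to0}\|u_s-u\|\le\sqrt3\,t$. Since $t$ is arbitrary, (5) follows.

**Step 4. Squared distances are quadratic along geodesics.** Fix $p$, and let $P$ be the orthogonal projection onto the closed span of all directions at $p$. By (5), a geodesic $\gamma$ from $p$ with direction $u$ satisfies
$$P\Phi(\gamma(t))=te^{-t^2/2}u.\tag{6}$$
Hence $\|P\Phi(x)\|^2=d(p,x)^2e^{-d(p,x)^2}$ for every $x\in X$.

Let $\eta$ be any geodesic and $D(t)=d(p,\eta(t))^2$. The entire functions
$$f(z)=\langle F_\eta(z),\Phi(p)\rangle,\qquad Q(z)=\langle PF_\eta(z),PF_\eta(z)\rangle$$
satisfy $f=e^{-D/2}$ and $Q=Df^2$ on the domain of $\eta$. Therefore
$$\frac{f'}{f}=-\frac12\Big(\frac{Q}{f^2}\Big)'$$
as meromorphic functions on $\mathbb C$. The right side is a derivative, so all its residues vanish. At a zero of $f$, the left side would have a positive residue. Thus $f$ has no zeros. Since $|f(z)|\le e^{|z|^2}$, Hadamard's theorem shows that $D$ is a polynomial of degree at most 2.

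**Step 5. The embedding.** Let $\gamma,\sigma$ start at $p$ with directions $u,w$, and set
$$R(s,t)=d(\sigma(s),\gamma(t))^2-\|sw-tu\|^2.$$
By Step 4, $R$ has degree at most 2 in each variable separately. We have $R(0,t)=0$, and (5) gives $\partial_sR(0,t)=0$. The same holds with the variables exchanged. So $R=a(t)s^2=b(s)t^2$, which forces
$$d(\sigma(s),\gamma(t))^2=\|sw-tu\|^2+\beta s^2t^2\tag{7}$$
for a constant $\beta$. By analytic continuation,
$$\langle F_\sigma(z),F_\gamma(z)\rangle=\exp\big(-\tfrac12\|w-u\|^2z^2-\tfrac12\beta z^4\big).$$
By (2), the left side has modulus at most $e^{2|z|^2}$. Hence $\beta=0$. By (6) and (7), the map $x\mapsto e^{d(p,x)^2/2}P\Phi(x)$ is an isometric embedding of $X$ in $H$.

**Step 6. Length spaces.** If $X$ is a length space, its metric ultrapower along a nonprincipal ultrafilter on $\mathbb N$ is complete and has midpoints, so it is geodesic. Its Gram matrices are limits of Gram matrices of $X$, hence positive semidefinite. By Steps 1–5 the ultrapower, and therefore $X$, embeds in a Hilbert space. In a Hilbert space, approximate midpoints converge to the true midpoint. So the closure of the image of $X$ is convex. ∎

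## 3. The lower bound in Theorem B

We now make the preceding argument stable under very small errors.

**Proposition 1.** *Under (H) there are finitely many points $p_a$ in the interior of $S$ with the following properties. The function $d^2$ is analytic near every pair $(p_a,p_b)$. For every neighbourhood $U$ of these points there is $C_U$ such that $\delta_U(\lambda)\ge e^{-C_U\lambda}$ for all large $\lambda$.*

The points are specified in the two cases below. Suppose the bound fails for some $U$. Then along a sequence $\lambda\to\infty$ there are maps $\Psi=\Psi_\lambda$ from $U$ to real Hilbert spaces with
$$|\langle\Psi(x),\Psi(y)\rangle-k_\lambda(x,y)|\le\delta=e^{-\omega\lambda},\qquad\omega\to\infty.$$

Along this sequence, call a quantity *moderate* if it is $O(e^{B\lambda})$ for some $B$, and *negligible* if it is $O(e^{-B\lambda})$ for every $B$. Write $\approx$ for equality up to a negligible error. For holomorphic functions, these notions are understood uniformly on each compact set. The two-constants theorem and Cauchy's estimates give:

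> **(P)** A moderate sequence of holomorphic functions on a domain that is negligible on a real interval is negligible on the domain, together with its derivatives.

**Lemma 2.** *Let $T\subset\mathbb R$ be bounded and contain a nondegenerate closed interval $I$. Let $\eta:T\to U$ be isometric. Then there are vector-valued polynomials $F_\eta$ such that $F_\eta\approx\Psi\circ\eta$ uniformly on $T$, and $\|F_\eta(z)\|^2\approx e^{4\lambda(\operatorname{Im}z)^2}$ on every disc.*

*Proof.* Let $F=F_\eta$ interpolate $\Psi\circ\eta$ at $m+1$ equally spaced nodes spanning $I$, where $m=\lceil\lambda\sqrt\omega\rceil$. Fix a disc $|z|\le R$ containing $T$. On it, the moduli of the Lagrange basis polynomials sum to at most $B^m$, where $B=4eR/|I|$.

Put $\rho=4RB^2$. For $|z|,|w|\le R$, the degree-$m$ Taylor polynomial of $e^{-\lambda(z-w)^2}$ has error at most $e^{\lambda\rho^2}(2R/\rho)^m$. Interpolation in both variables reproduces this polynomial. Hence
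$$\big|\langle F(z),F(w)\rangle-e^{-\lambda(z-w)^2}\big|\le B^{2m}\delta+2e^{\lambda\rho^2}2^{-m}.$$
This is negligible, because $m/\lambda\to\infty$ and $m/(\omega\lambda)\to0$. Taking $w=\bar z$ gives the second claim.

Interpolating in one variable gives in the same way $\langle F(z),\Psi(\eta(t))\rangle\approx e^{-\lambda(z-t)^2}$ for $t\in T$. Expanding $\|F(t)-\Psi(\eta(t))\|^2$ gives the first claim. ∎

**Proof of Proposition 1 when $M$ is not flat.** By analyticity, the curvature is nonzero at some interior point $p_1$ of $S$. We use this single point. Shrink $U$ to a strongly convex ball about $p_1$ such that $d^2$ is analytic on $U\times U$.

Fix $p\in U$ and a geodesic $\eta:[0,\ell]\to U$. The function $D(t)=d(p,\eta(t))^2$ extends holomorphically to a neighbourhood of $[0,\ell]$. Let $(w_i)$ be an orthonormal basis of $T_pM$, let $\tau=\sqrt\delta$, and put
$$W_i=\frac{\Psi(\exp_p\tau w_i)-\Psi(p)}{2\lambda\tau}.$$
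Then $\|W_i\|^2\le(2\lambda+4)/(4\lambda^2)$. The Riemannian first variation formula gives, uniformly for $x$ on $\eta$,
$$\langle W_i,\Psi(x)\rangle=k_\lambda(p,x)\langle\exp_p^{-1}x,w_i\rangle+O(\lambda\tau).$$
So the moderate entire functions $f=\langle F_\eta,\Psi(p)\rangle$ and $Q=\sum_i\langle F_\eta,W_i\rangle^2$ satisfy $f\approx e^{-\lambda D}$ and $Q\approx De^{-2\lambda D}$ on $[0,\ell]$. By (P), these relations can be differentiated. Hence
$$\Gamma:=f^2f'+\lambda(Q'f-2Qf')$$
is negligible on $[0,\ell]$. By (P) again, it is negligible on $\mathbb C$.

We use the minimum modulus theorem [10, Ch. I, Thm. 11] in the following form. If $g$ is entire and $g(0)=1$, then on some circle $|z|=r\in[R,2R]$ we have
$$\log|g|\ge-C\log\max_{|z|=4eR}|g|,$$
with $C$ absolute. Fix $R>\ell$. Since $f$ and $1/f(0)$ are moderate, $1/f$ is moderate on such a circle. The number of zeros of $f$ inside it equals
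$$\frac1{2\pi i}\oint\Big(\frac{f'}f+\lambda\Big(\frac Q{f^2}\Big)'\Big)dz=\frac1{2\pi i}\oint\frac{\Gamma}{f^3}\,dz\approx0.$$
Thus, for large $\lambda$, $f$ has no zeros in $|z|<R$.

On this disc take the branch of $-\lambda^{-1}\log f$ that is real on $[0,\ell]$. By Lemma 2 its real part is at least $-2|z|^2-o(1)$, and it converges to $D$ on $[0,\ell]$. By Montel's theorem, $D$ extends to the disc with $\operatorname{Re}D\ge-2|z|^2$. Since $R$ is arbitrary, $D$ is entire. The Borel–Carathéodory inequality then shows that $D$ is a polynomial of degree at most 2.

Now let $\gamma,\sigma$ be geodesics in $U$ starting at $p_1$, with unit tangents $u,w\in T_{p_1}M$. As in Step 5, formula (7) holds. By (P),
$$\langle F_\sigma(z),F_\gamma(z)\rangle\approx\exp\big(-\lambda(|w-u|^2z^2+\beta z^4)\big)\quad\text{on }\mathbb C.$$
Lemma 2 gives $-\operatorname{Re}(|w-u|^2z^2+\beta z^4)\le4|z|^2$ for all $z$, so $\beta=0$. Thus $\exp_{p_1}$ is an isometry near $0$, contrary to the choice of $p_1$.

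**Proof when $S=M$ is flat.** Let $\zeta$ be a shortest closed Riemannian geodesic, with unit speed and length $8b$. There are no conjugate points, so the injectivity radius is $4b$. Take $p_1=\zeta(0)$, $p_2=\zeta(3b)$ and $p_3=\zeta(5b)$. Their mutual distances are less than $4b$, so $d^2$ is analytic near each pair.

Let $T$ be the union of small intervals about $3b$ and $5b$. Then $\eta=\zeta|_T$ is isometric. Put $f=\langle F_\eta,\Psi(p_1)\rangle$. Near $3b$ we have $f(t)\approx e^{-\lambda t^2}$, so (P) gives $f(5b)\approx e^{-25b^2\lambda}$. But also $f(5b)\approx k_\lambda(p_1,p_3)=e^{-9b^2\lambda}$, a contradiction. ∎

Taking $U\subset S$ proves the lower bound in Theorem B.

## 4. Dense samples give a negative eigenvalue

We use the Remez inequality of Brudnyi and Ganzburg [11]. If $V\subset\mathbb R^n$ is a convex body, $E\subset V$ has positive measure, and $P$ is a real polynomial of degree at most $L$, then
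$$\sup_V|P|\le(4n|V|/|E|)^L\sup_E|P|.\tag{8}$$
Put $\alpha=(3/8)^n/(4n)$ and $A=2/\alpha>8n$. Call $Z$ *$L$-norming* for a cube $V$ if
$$\sup_V|P|\le A^L\max_{Z\cap V}|P|$$
for every real polynomial $P$ of degree at most $L$.

**Choice of cubes.** Take normal coordinates at the points $p_a$ of Proposition 1. Near each pair $(p_a,p_b)$, the function $d^2$ extends holomorphically to a polydisc of some radius $R$, with modulus at most some $C_0$. Fix $r\le R/(eA^2)$ so small that the coordinate cubes $U_a=[-r,r]^n$ are disjoint and lie in $S$. Let $U=\bigcup_a U_a$.

**Lemma 3.** *There is $c_1>0$ such that the following holds for all large $L$. If $Z$ is $L$-norming for every $U_a$, then $G_\lambda$ has a negative eigenvalue for all $0<\lambda\le c_1L$.*

*Proof.* Put $c_1=1/(2C_0+2C_U)$, and suppose $G_\lambda\succeq0$ for some $\lambda\le c_1L$. Passing to an entrywise integer power, we may assume $c_1L/2\le\lambda\le c_1L$. In particular $\lambda$ is large.

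By the Hahn–Banach theorem, for each $x\in U_a$ there are weights $w_z(x)$, $z\in Z\cap U_a$, such that
$$\sum_z|w_z(x)|\le A^L,\qquad\sum_zw_z(x)P(z)=P(x)\quad\text{whenever }\deg P\le L.$$
The kernel $K(x,y)=\sum_{z,z'}w_z(x)w_{z'}(y)k_\lambda(z,z')$ is PD on $U$.

On $U_a\times U_b$, Cauchy's estimates show that the degree-$L$ Taylor polynomial of $k_\lambda$ has error at most $e^{C_0\lambda}(r/R)^L$. The weights reproduce this polynomial. Hence
$$|K-k_\lambda|\le(1+A^{2L})e^{C_0\lambda}(r/R)^L\le2e^{C_0\lambda-L}<e^{-C_U\lambda}.$$
This contradicts Proposition 1. ∎

In the next two proofs, rescale $U_a$ to $[-1,1]^n$ and write $\|\cdot\|$ for the supremum norm there. Let $P\neq0$ have degree at most $L$.

**Proof of Theorem C(2).** Put $g=P\prod_i(1-x_i^2)^L$. Inequality (8) with $E=[-\frac12,\frac12]^n$ gives $\|g\|\ge\alpha^L\|P\|$. So at a maximum point $x^*$ of $|g|$ we have $1-(x_i^*)^2\ge\alpha$ for every $i$.

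Bernstein's inequality gives $|\partial_ig|\le3L\|g\|/\sqrt{1-x_i^2}$. Hence $|g|\ge\|g\|/2$ within distance $c/L$ of $x^*$. Take $L=\lfloor c'/h\rfloor$ with $c'$ small. Then this neighbourhood contains some $z\in Z$, and
$$|P(z)|\ge|g(z)|\ge A^{-L}\|P\|.$$
So $Z$ is $L$-norming, and Lemma 3 applies. ∎

**Proof of the first half of Theorem C(3).** By (8), the set $\{x\in U_a:|P(x)|\ge A^{-L}\|P\|\}$ fills at least half of $U_a$. So it has probability at least some fixed $\varepsilon>0$. If $Z$ meets every such set, it is $L$-norming.

Each of these sets is defined by one polynomial inequality of degree at most $2L$. They therefore form a class of VC dimension at most $v=(2L+1)^n$. By the $\varepsilon$-net theorem [12], for $N\ge\max(v,8/\varepsilon)$ the probability that $Z$ misses one of them is at most
$$2(2eN/v)^v\,2^{-\varepsilon N/2}.$$
For $L=\lfloor c'N^{1/n}\rfloor$ with $c'$ small, this is exponentially small in $N$. Sum over the finitely many cubes and apply Lemma 3. ∎

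## 5. The upper bound in Theorem B

By Grauert's theorem [13], there is a proper real-analytic embedding $\iota:M\to\mathbb R^m$ for some $m$. It is bi-Lipschitz on $S$. After scaling and translating, we may assume that $\iota(S)\subset[0,1)^m$, that $\|d\iota\|\le1/2$ at points of $S$, and that for some $b>0$,
$$b\,d(x,y)\le|\iota x-\iota y|\le\tfrac12d(x,y)\qquad(x,y\in S).$$
Put $E(x,y)=|\iota x-\iota y|^2$ and $\Delta=d^2-2E$. Then $\Delta\ge0$ on $S\times S$.

**Lemma 4.** *Every $p\in S$ has a neighbourhood $V$ and a constant $c>0$ such that, for every $\lambda>0$, $e^{-\lambda\Delta}$ is uniformly within $2e^{-c\lambda}$ of a PD kernel on $V$.*

*Proof.* Choose analytic coordinates centred at $p$ in which the quadratic part of $\Delta$ is $|x-y|^2/2$. The symmetric function
$$\psi(x,y)=\Delta(x,0)+\Delta(0,y)-\Delta(x,y)$$
vanishes when $x=0$ or $y=0$, and its quadratic part is $x\cdot y$. After substituting $(\varepsilon x,\varepsilon y)$ for $(x,y)$, with $\varepsilon$ small, it takes the form
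$$\psi=\varepsilon^2\Big(x\cdot y+\sum_{|\mu|,|\nu|\ge1}c_{\mu\nu}x^\mu y^\nu\Big),\qquad\sum|c_{\mu\nu}|\le\tfrac12.$$
Put $t=x\cdot y$. Every monomial $x^\mu y^\mu$ with $\mu\ne0$ has coefficient at least 1 in $\sum_{j\ge1}t^j$. So the kernel
$$\Pi(x,y)=\sum c_{\mu\nu}x^\mu y^\nu+\tfrac12\sum_{j\ge1}t^j$$
has a diagonally dominant coefficient matrix, and is PD near $0$. With $\kappa=\lambda\varepsilon^2/2$ we have
$$e^{-\lambda\Delta(x,y)}=\Big[e^{-\lambda\Delta(x,0)}e^{2\kappa\Pi(x,y)}e^{-\lambda\Delta(0,y)}\Big]\cdot e^{\kappa(t-t^2-t^3-\cdots)}.\tag{9}$$
The bracket is a PD kernel.

Write the last factor as $\sum_ja_jt^j$. Then $a_0=1$, and differentiation gives
$$ja_j=\kappa\Big(a_{j-1}-\sum_{i=2}^j i\,a_{j-i}\Big).$$
We claim that $a_j\ge8a_{j-1}>0$ for $1\le j\le\kappa/16$. Indeed, by induction the sum is at most $a_{j-1}\sum_{i\ge2}i\,8^{1-i}=\frac{15}{49}a_{j-1}$. So $a_j\ge\kappa a_{j-1}/(2j)\ge8a_{j-1}$.

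Truncating the last factor of (9) to $j\le\kappa/16$ therefore gives a PD kernel. To bound the error, note that Cauchy's estimate on $|t|=1/2$ gives $|a_j|\le2^je^\kappa$. Choose $V$, independently of $\lambda$, so that on $V\times V$ we have $|t|\le e^{-64}/2$ and the bracket is at most $e^\kappa$. The error is then at most
$$e^{2\kappa}\sum_{j>\kappa/16}e^{-64j}\le2e^{-2\kappa}.\qquad∎$$

**Proposition 5.** *There is $c_0>0$ such that, for all large $\lambda$, $e^{-\lambda(d^2-E)}$ is uniformly within $e^{-c_0\lambda}$ of a PD kernel $K_\lambda$ on $S$.*

*Proof.* Cover $S$ by finitely many open neighbourhoods from Lemma 4. Choose $\rho>0$ so that each set $S_u=\{x\in S:|\iota x-u|<\rho\}$, $u\in\mathbb R^m$, lies in one of them. Let $K^u$ be the PD approximant on the first neighbourhood containing $S_u$, restricted to $S_u\times S_u$ and extended by zero. It is PD on $S$ and measurable in $u$.

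Put $g_u(x)=(4\lambda/\pi)^{m/4}e^{-2\lambda|\iota x-u|^2}$, so that $\int g_u(x)g_u(y)\,du=e^{-\lambda E(x,y)}$. Define the PD kernel
$$K_\lambda(x,y)=\int g_u(x)g_u(y)K^u(x,y)\,du.$$
Replacing $K^u$ by $e^{-\lambda\Delta}$ in this integral would give exactly $e^{-\lambda(d^2-E)}$.

The values of $u$ with $x,y\in S_u$ contribute an error of at most $2e^{-c\lambda}$. For all other $u$ we have $|\iota x-u|^2+|\iota y-u|^2\ge\rho^2$. Since $e^{-\lambda\Delta}\le1$, these contribute at most $2^me^{-\lambda\rho^2}$. ∎

Multiplying by the PD kernel $e^{-\lambda E}\le1$ completes the proof of Theorem B.

The same factorisation controls Gram matrices. Let $|Z|=N$, and let $\theta$ be the least eigenvalue of the Gram matrix of $e^{-\lambda E}$ on $Z$. For large $\lambda$, the diagonal of $K_\lambda$ is at least $1/2$. The Schur product theorem then gives
$$G_\lambda\succeq\big(\tfrac12\theta-Ne^{-c_0\lambda}\big)I.\tag{10}$$

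## 6. Sparse samples give a positive definite matrix

It remains to bound $\theta$ from below. Random samples contain close pairs, so we need a bound for unions of separated sets.

**Lemma 6.** *Let $Y=Y_1\cup\dots\cup Y_s\subset\mathbb R^m$ have $N$ points. Suppose that $Y$ is $q$-separated and each $Y_a$ is $r_a$-separated, with $q,r_a\in(0,1]$. Put $W=\sum_a1/r_a$. Then the least eigenvalue $\theta$ of $(e^{-\lambda|y-y'|^2})_{y,y'\in Y}$ satisfies*
$$\theta\ge N^{-1}(q/4)^{2s}e^{-C_mW^2/\lambda}.$$

*Proof.* Say that $g$ has *type* $(B,\Omega)$ if $g(x)=\int e^{i\xi\cdot x}d\nu(\xi)$ for a complex measure $\nu$ of total variation at most $B$, supported in $|\xi|\le\Omega$. Under products, the first parameters multiply and the second add.

Let $\varphi$ be the Fourier transform of a smooth even probability density supported in the unit ball. It decays rapidly and $\varphi(0)=1$. So there is $C=C(m)$ such that, for every finite $(r/2)$-separated set $T$, the matrix $(\varphi(C(t-t')/r))_{t,t'\in T}$ has absolute off-diagonal column sums at most $1/2$. Inverting this matrix shows that the indicator of any point of $T$ is interpolated on $T$ by a function of type $(2,C/r)$.

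Fix $y\in Y$ and an index $a$, and write $r=r_a$. Interpolate the indicator of $y$ on
$$T=\{y\}\cup\{y'\in Y_a:|y'-y|\ge r/2\}.$$
At most one point $y'$ of $Y_a$ lies outside $T$. If there is one, multiply the interpolant by
$$\frac{\sin(v\cdot(x-y')/r)}{\sin(|y-y'|/r)},\qquad v=\frac{y-y'}{|y-y'|},$$
which has type $(2/q,1/r)$. Taking the product over $a$, we obtain a function $g$ of type $((4/q)^s,(C+1)W)$ with $g(y)=1$ and $g=0$ on $Y\setminus\{y\}$.

In the complex reproducing kernel Hilbert space of $e^{-\lambda|x-x'|^2}$, the function $e^{-\lambda|x-y|^2}e^{i\xi\cdot x}$ has norm $e^{|\xi|^2/(4\lambda)}$. This follows by translating $y$ to $0$ and expanding $e^{2\lambda x\cdot x'}$ in powers. Hence $f=e^{-\lambda|\cdot-y|^2}g$ satisfies $\|f\|^2\le(4/q)^{2s}e^{C_mW^2/\lambda}$.

For real coefficients $(c_z)_{z\in Y}$, the Cauchy–Schwarz inequality gives
$$c_y^2=\Big|\sum_zc_zf(z)\Big|^2\le\|f\|^2\sum_{z,z'}c_zc_{z'}e^{-\lambda|z-z'|^2}.$$
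Summing over $y$ proves the lemma. ∎

**Proof of Theorem C(1).** The set $\iota(Z)$ is $bq$-separated, and $N\le Cq^{-n}$. By (10) and Lemma 6 with $s=1$, the matrix $G_\lambda$ is positive definite once $\lambda$ is large and
$$c_0\lambda>C\log(2/q)+\frac{C}{q^2\lambda}.$$
This holds for $\lambda\ge C'/q$ with $C'$ large. ∎

**Lemma 7.** *Let $Z$ be the random sample of Theorem C(3), with $N$ large. With probability at least $1-C/N$, the set $Y=\iota(Z)$ satisfies the hypotheses of Lemma 6 with*
$$q=N^{-3/n},\qquad s\le C\log N,\qquad W\le CN^{1/n}.$$

*Proof.* A subset of $\mathbb R^m$ of diameter $h$ contains a given sample point with probability at most $Ch^n$. So $q$-separation fails with probability at most $CN^2q^n=C/N$.

Consider the $2^m$-ary tree of dyadic subcubes of $[0,1)^m$, with levels $0,\dots,J$. Each cube of level $J$ has probability at most $\pi_J=C2^{-Jn}$. Let $J$ be the least integer with
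$$2^{2^m}eN\pi_J\le2^{-n}.$$
Then $2^J\asymp N^{1/n}$. We claim that, with probability at least $1-C/N$, each sample point can be assigned to a cube of the tree that contains it, with no cube used twice.

Suppose there is no such assignment. By Hall's marriage theorem, some set of sample points is larger than the set of cubes that meet it. These cubes form a subtree containing the root, with $v>J$ vertices. The level-$J$ cubes of this subtree contain at least $v+1$ sample points.

There are at most $2^{2^mv}$ subtrees with $v$ vertices that contain the root, as one sees by listing the set of children of each vertex in breadth-first order. For a fixed subtree, the probability of the event above is at most
$$\binom N{v+1}(v\pi_J)^{v+1}\le(eN\pi_J)^{v+1}.$$
The total probability is therefore at most $\sum_{v>J}2^{-nv}\le2^{-nJ}\le C/N$. This proves the claim.

Given such an assignment, group the points by the level $j$ of their cube and by the parities of its $m$ integer coordinates. This gives $s=2^m(J+1)$ groups, and each group of level $j$ is $2^{-j}$-separated. Hence $W\le2^m\sum_{j\le J}2^j\le CN^{1/n}$. ∎

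**Proof of the second half of Theorem C(3).** Work on the event of Lemma 7, which does not depend on $\lambda$. By Lemma 6 and (10), for all large $\lambda$ the least eigenvalue of $G_\lambda$ is at least
$$\tfrac12\exp\Big(-C\log^2N-\frac{CN^{2/n}}\lambda\Big)-Ne^{-c_0\lambda}.$$
This is positive for all $\lambda\ge C'N^{1/n}$, if $C'$ is large enough. ∎

## References

1. I. J. Schoenberg, Metric spaces and positive definite functions, *Trans. Amer. Math. Soc.* 44 (1938), 522–536.
2. A. Feragen, F. Lauze, S. Hauberg, Geodesic exponential kernels: when curvature and linearity conflict, *CVPR* 2015; arXiv:1411.0296.
3. S. Jayasumana, R. Hartley, M. Salzmann, H. Li, M. Harandi, Kernel methods on Riemannian manifolds with Gaussian RBF kernels, *IEEE TPAMI* 37 (2015); arXiv:1412.0265.
4. S. Sra, Positive definite matrices and the S-divergence, *Proc. Amer. Math. Soc.* 144 (2016).
5. N. Da Costa, C. Mostajeran, J.-P. Ortega, The Gaussian kernel on the circle and spaces that admit isometric embeddings of the circle, arXiv:2302.10623.
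6. S. Li, Gaussian kernels on non-simply-connected closed Riemannian manifolds are never positive definite, arXiv:2303.06558.
7. N. Da Costa, C. Mostajeran, J.-P. Ortega, S. Said, Invariant kernels on Riemannian symmetric spaces: a harmonic-analytic approach, arXiv:2310.19270; *SIAM J. Math. Data Sci.* 7 (2025), 752–776.
8. A. Feragen, S. Hauberg, Open problem: Kernel methods on manifolds and metric spaces. What is the probability of a positive definite geodesic exponential kernel?, *COLT* 2016, PMLR 49, 1647–1650.
9. J. C. Guella, On Gaussian kernels on Hilbert spaces and kernels on hyperbolic spaces, arXiv:2007.14697.
10. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, American Mathematical Society, 1964.
11. Yu. Brudnyi, M. Ganzburg, On an extremal problem for polynomials in $n$ variables, *Math. USSR Izv.* 7 (1973), 345–356.
12. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth, Learnability and the Vapnik–Chervonenkis dimension, *J. ACM* 36 (1989), 929–965.
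13. H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, *Ann. of Math.* 68 (1958), 460–472.
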